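\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}_{\mathbb{R}}^2}
\newcommand{\bound}{\partial_T}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title[Products of trees in higher rank]{A short proof that products of trees embed into higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bensaid and Nguyen showed that a symmetric space of non-compact type or a
Euclidean building of rank $n$ contains an undistorted product of $n$ of its
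rank one cross sections. They deduced embeddings of products of $n$ hyperbolic
planes or $3$-regular trees. We give a short proof of their theorem, by one
argument for both kinds of spaces. It shows that the embedding is bi-Lipschitz
for symmetric spaces as well, and that its image is a Lipschitz retract.
\end{abstract}
\maketitle

\section{Introduction}

Quasi-isometries of irreducible symmetric spaces and thick Euclidean buildings
of higher rank are rigid, by work of Kleiner--Leeb \cite{KL} and Eskin--Farb
\cite{EF}. Quasi-isometric embeddings are more flexible, even when the source
and the target have the same rank. Fisher and Whyte \cite{FW} produced such
embeddings from homomorphisms between the solvable parts of Iwasawa
decompositions, which they called $AN$-maps. One of their examples sends
$(\HH)^n$ into the symmetric space of $\mathrm{SL}_{n+1}(\RR)$. Nguyen \cite{Ng}
gave a geometric construction in rank two. Bensaid and Nguyen
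\cite[Theorem 1.1]{BN} then treated every rank and every type, including
buildings that do not come from algebraic groups. We reprove their result, with
``bi-Lipschitz'' in place of ``quasi-isometric'' in the second part.

\begin{thm}\label{main}
Let $T_3$ be the $3$-regular tree and $\HH$ the real hyperbolic plane.
\begin{itemize}
\item[(1)] Every thick Euclidean building of rank $n$ whose affine Weyl group is
co-compact contains a bi-Lipschitz copy of $(T_3)^n$.
\item[(2)] Every symmetric space of non-compact type and rank $n$ contains a
bi-Lipschitz copy of $(\HH)^n$.
\end{itemize}
\end{thm}

The appendix of \cite{BN} contains a second proof of the quasi-isometric form of
(2), suggested by Benoist. It finds $n$ commuting root subgroups and applies the
theorem of Fisher--Whyte on $AN$-maps. That argument needs a group, and it
covers neither (1) nor the more precise theorem to which we now turn.

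\subsection*{Main result}
Let $X$ be a symmetric space of non-compact type or a Euclidean building, of
rank $n$, and fix a maximal flat $F_0$. Let $\Delta\subset\bound F_0$ be a
simplex with maximally distributed vertices (Definition~\ref{def:max}); one
exists by Lemma~\ref{lem:exist}. Its facets span walls $s_1,\dots,s_n$. Choose a
panel $\sigma_i$ in the $i$-th facet. It determines a projection $\pi_i$ of $X$
onto the cross section $CS(s_i)$, see Proposition~\ref{prop:proj}. Put
\[
\pi=(\pi_1,\dots,\pi_n):X\longrightarrow Y=CS(s_1)\times\dots\times CS(s_n),
\]
and give $Y$ the $L^1$ metric $d_Y$. Write $\FF$ for the set of maximal flats
$F$ with $\Delta\subset\bound F$, and $X_\Delta$ for their union. These are the
objects considered in \cite{BN}, and the following statement contains
\cite[Theorems 1.4 and 4.1]{BN}.

\begin{thm}\label{general}
There is a constant $\lambda$, depending only on the Weyl group of $\bound X$,
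with the following properties.
\begin{itemize}
\item[(1)] The map $\pi$ restricts to a bijection $X_\Delta\to Y$, and
\[
\tfrac1n\, d_Y(\pi(x),\pi(y))\le d_X(x,y)\le\lambda\, d_Y(\pi(x),\pi(y))
\qquad(x,y\in X_\Delta).
\]
Its inverse $\iota$ is thus a bi-Lipschitz embedding of $Y$ into $X$. Moreover,
$\iota\circ\pi$ is a Lipschitz retraction of $X$ onto $X_\Delta$.
\item[(2)] The path metric of $X_\Delta$ lies between $d_X$ and
$n\lambda\,d_X$. If $X$ is a symmetric space, then for every $\delta\ge0$ the
$\delta$-neighborhood of $X_\Delta$, with its path metric, is
quasi-isometrically embedded in $X$.
\end{itemize}
\end{thm}

For symmetric spaces, \cite{BN} proves that $\pi|_{X_\Delta}$ is a
quasi-isometry, and mentions its surjectivity without proof. Theorem~\ref{main}
follows from Theorem~\ref{general} as it does there.

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to embed $T_3$, respectively $\HH$, in each $CS(s_i)$, and to
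compose the product of these embeddings with $\iota$. In case (2), $CS(s_i)$ is
a rank one symmetric space of non-compact type, so it contains a totally
geodesic rescaled copy of $\HH$.

In case (1), $CS(s_i)$ is a tree in which every segment extends to a line. Each
line $\ell$ gives an apartment $\RR^{n-1}\times\ell$ of $X$. This apartment has
an affine wall with boundary $s_i$, because every reflection of the finite Weyl
group is conjugate to the linear part of a reflection of the affine one
\cite[Sect.~1.14]{Hu}. The translations in the affine Weyl group have finite
index, so they act co-compactly. Hence there is $R$, depending only on this
group, such that every segment of length $R$ in $\ell$ contains a point $t$ for
which $\RR^{n-1}\times\{t\}$ is an affine wall. By thickness, such a $t$ is a
branch point of $CS(s_i)$.

Start at a branch point and, in each of three directions, go to a branch point
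at distance in $[1,R+1]$. From each new point do the same in two directions
other than the one of arrival, and continue. Paths without backtracking in a
tree are geodesics, so this defines an $(R+1)$-bi-Lipschitz embedding of $T_3$.
\end{proof}

\subsection*{About the proof}
The proof in \cite{BN} studies how two flats of $\FF$ meet inside $X$, and this
separates the two kinds of spaces. For buildings it uses the polyhedral
structure of the intersection. For symmetric spaces it uses Eskin's description
of coarse intersections \cite[Lemma B.1]{Es} and an estimate on the convergence
of asymptotic rays. Surjectivity and the undistortion of $X_\Delta$ each take a
further argument in each case.

We compare the flats at infinity instead, where both kinds of spaces give a
spherical building. We label $F\in\FF$ by the $n$ chambers of $\bound F$ that
lie across $\sigma_1,\dots,\sigma_n$ from $\Delta$. The key point,
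Proposition~\ref{prop:labels}, is that these labels can be chosen freely and
determine $F$. The line $\pi_i(F)$ depends only on the $i$-th label, which gives
surjectivity. Changing one label takes place in a parallel set, which is a
metric product, and the distance estimate follows by induction on the number of
labels to be changed. Undistortion is then automatic, since $\pi$ is Lipschitz
on all of $X$.

The simplex $\Delta$, its construction by maximality, and the idea of correcting
one coordinate at a time come from \cite{BN}. The labelling is a group-free
analogue of the product of commuting root subgroups in Benoist's argument. The
projection is a form of the classical map to strong asymptote classes, due to
Karpelevi\v{c} and Leeb \cite[Sect.~2.1.3]{Le}; see \cite[Sect.~2.4.3]{KLP} for
a version with sectors, and \cite{We} for Tits' panel trees. We prove what we
need about it. No statement of \cite{BN} or \cite{FW} is used.

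\subsection*{Organisation of the paper}
Section~\ref{sec:background} lists the standard facts that we use and constructs
the projection. Section~\ref{sec:max} constructs $\Delta$ and labels the flats
of $\FF$. Section~\ref{sec:proof} proves Theorem~\ref{general}.

\section{Background and preliminary results}\label{sec:background}

\subsection{Background}
Euclidean buildings are those of \cite{KL}; they need not be discrete or locally
compact. Their apartments are their maximal flats. A Euclidean building is
\emph{thick} if each affine wall bounds at least three half-apartments with
disjoint interiors. As in \cite{BN}, the chambers at infinity are taken to be
simplices with $n$ vertices, that is, the Weyl group fixes no point of the model
sphere. This is automatic in both cases of Theorem~\ref{main}. For $n=1$ we have
$X_\Delta=Y=X$ and Theorem~\ref{general} is trivial, so we assume $n\ge2$.

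In a spherical building, a \emph{panel} is a codimension one face of a chamber,
and a \emph{root} is a closed hemisphere of an apartment bounded by a wall. A
panel of an apartment lies in exactly two chambers of that apartment, one on
each side of the wall that it spans.

We use three standard facts about $X$. See \cite[Chaps.~2--3]{Eb} for symmetric
spaces and \cite[Sects.~4.2, 4.6, 4.8]{KL} for buildings.
\begin{itemize}
\item[(F1)] The Tits boundary $\bound X$ is a spherical building, and
$F\mapsto\bound F$ is a bijection from maximal flats to its apartments. Given
$x\in X$ and a chamber $C$, some maximal flat $F$ has $x\in F$ and
$C\subset\bound F$.
\item[(F2)] If two maximal flats $F,F'$ share a chamber at infinity, then
$\inf\{d_X(z,z'):z\in F,\ z'\in F'\}=0$.
\item[(F3)] For a wall $s\subset\bound X$, the union $P(s)$ of the flats with
boundary $s$ is convex and splits isometrically as $\RR^{n-1}\times CS(s)$,
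these flats being the sets $\RR^{n-1}\times\{t\}$. The \emph{cross section}
$CS(s)$ is a symmetric space of non-compact type or a Euclidean building, like
$X$, and has rank one. The maximal flats with $s$ in their boundary are the sets
$\RR^{n-1}\times\ell$, where $\ell$ is a line (a complete geodesic) of $CS(s)$.
\end{itemize}
We also use two standard facts about spherical buildings, see
\cite[Chaps.~3--4]{AB}. Neither requires thickness.
\begin{itemize}
\item[(F4)] Let $a$ be a root, $\sigma$ a panel in its boundary wall, and
$D\not\subset a$ a chamber containing $\sigma$. Then some apartment contains
$a\cup D$.
\item[(F5)] If two apartments $A,A'$ share a chamber, then some isomorphism
$A\to A'$ fixes $A\cap A'$ pointwise. Moreover, $A\cap A'$ is convex, hence an
intersection of roots of $A$. In particular, if $A\neq A'$, then $A\cap A'$ lies
in a root of $A$.
\end{itemize}

For $B\subset\bound X$, let $[x,B)$ be the union of the rays $[x,\xi)$ with
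$\xi\in B$. Since $X$ is CAT(0), the distance between asymptotic rays does not
increase \cite[Chap.~II.8]{BH}. Therefore
\begin{equation}\label{eq:cones}
\text{each point of $[x,B)$ is within $d_X(x,y)$ of a point of $[y,B)$.}
\end{equation}
A ray is \emph{strongly asymptotic} to a set if its distance to that set tends
to $0$.

\subsection{The projection map}

\begin{prop}\label{prop:proj}
Let $\sigma$ be a panel in a wall $s\subset\bound X$, and let $\eta$ be an
interior point of $\sigma$. There is a surjective $1$-Lipschitz map
$p:X\to CS(s)$ with the following properties.
\begin{itemize}
\item[(1)] Let $s'$ be any wall containing $\sigma$. If $x=(u,t)$ and
$y=(u',t')$ are points of $P(s')=\RR^{n-1}\times CS(s')$, then
$d(p(x),p(y))=d(t,t')$.
\item[(2)] If $F$ is a maximal flat with $\sigma\subset\bound F$, then $p(F)$ is
a line. It depends only on the two chambers of $\bound F$ that contain $\sigma$.
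\item[(3)] The ray $[x,\eta)$ is strongly asymptotic to
$\RR^{n-1}\times\{p(x)\}\subset P(s)$, and to no other flat with boundary $s$.
\end{itemize}
\end{prop}

Part (3) serves only to identify $p$ with the projection defined in
\cite[Sect.~2.3]{BN}.

\begin{proof}
Let $\rho(x,y)$ be the infimum of the distances between points of $[x,\sigma)$
and points of $[y,\sigma)$. Then $\rho\le d_X$. We check the triangle
inequality. By (F1), each $[y,\sigma)$ is a convex cone in a flat, so for
$y',y''\in[y,\sigma)$ the subcones $[y',\sigma)$ and $[y'',\sigma)$ have a
common point $w$. Let $x'\in[x,\sigma)$ and $z'\in[z,\sigma)$. By
\eqref{eq:cones}, $w$ is within $d_X(x',y')$ of
$[x',\sigma)\subset[x,\sigma)$, and within $d_X(y'',z')$ of
$[z',\sigma)\subset[z,\sigma)$. Taking infima gives
$\rho(x,z)\le\rho(x,y)+\rho(y,z)$.

Let $Q$ be the metric space obtained from $(X,\rho)$ by identifying points at
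distance $0$, and let $p:X\to Q$ be the quotient map. It is surjective,
$1$-Lipschitz, and constant on each ray $[x,\eta)$. We prove (1) and (2) for
this map, and then identify $Q$ with $CS(s)$.

(1) We have $[x,\sigma)=(u+K)\times\{t\}$ and $[y,\sigma)=(u'+K)\times\{t'\}$,
where $K\subset\RR^{n-1}$ is a convex cone with non-empty interior. Any two
translates of $K$ meet, so $\rho(x,y)=d(t,t')$.

(2) By (1) and (F3), $p(F)$ is isometric to $\RR$. In particular it is complete,
hence closed in $Q$. Suppose that $\bound F$ and $\bound F'$ contain the same
two chambers $C,D$ at $\sigma$. Let $x\in F$ and $\varepsilon>0$. By (F2), some
$z\in F$ satisfies $d_X(z,F')<\varepsilon$. By \eqref{eq:cones}, the whole cone
$[z,C\cup D)$ is within $\varepsilon$ of $F'$. As $C\cup D$ is a neighborhood of
$\eta$ in $\bound F$, the ray $[x,\eta)$ eventually stays in this cone. Thus
$[x,\eta)$ is strongly asymptotic to $F'$. Since $p$ is constant on the ray,
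$p(x)$ lies in the closed set $p(F')$. By symmetry, $p(F)=p(F')$.

Now fix a root $a$ bounded by $s$, and let $C$ be its chamber containing
$\sigma$. Given $x\in X$, choose a maximal flat $F\ni x$ with
$C\subset\bound F$, and let $D$ be the other chamber of $\bound F$ at $\sigma$.
By (F4), there is a maximal flat $F'$ with $a\cup D\subset\bound F'$. Then
$F'\subset P(s)$, and $p(x)\in p(F')$ by (2). So $p(P(s))=Q$. By (1), $p$
therefore induces an isometry from $CS(s)$ onto $Q$, by which we identify the
two spaces.

(3) Keep $x$ and $F'$ as in the last paragraph, and let $x_r$ be the point of
$[x,\eta)$ at distance $r$ from $x$. The proof of (2) gives points
$z_r\in F'\subset P(s)$ with $d_X(x_r,z_r)\to0$. The distance from $z_r$ to
$\RR^{n-1}\times\{p(x)\}$ equals $d(p(z_r),p(x_r))$, which also tends to $0$.
Uniqueness holds because distinct flats with boundary $s$ are a positive
distance apart.
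\end{proof}

\section{Maximally distributed vertices and their flats}\label{sec:max}

View $\bound F_0$ as the unit sphere of $\RR^n$, and let $\Phi$ be the finite
set of linear forms of norm $1$ whose kernels define its walls. The roots of
$\bound F_0$ are the sets $\{\alpha\ge0\}$ with $\alpha\in\Phi$. Any linearly
independent $\alpha_1,\dots,\alpha_n\in\Phi$ define a spherical simplex
\[
\Delta=\{\alpha_1\ge0,\dots,\alpha_n\ge0\},
\]
which is a union of chambers.

\begin{defn}\label{def:max}
The vertices of $\Delta$ are \emph{maximally distributed} if the $n$ roots
$\{\alpha_i\ge0\}$ are the only roots of $\bound F_0$ that contain $\Delta$.
\end{defn}

Equivalently, every root containing $\Delta$ has $n-1$ of the vertices in its
boundary wall. This is the form in which the condition appears in
\cite[Sect.~3]{BN}.

\begin{lem}\label{lem:exist}
Some simplex $\Delta$ has maximally distributed vertices.
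\end{lem}

\begin{proof}
The simplices of the above form are finite in number and include the chambers.
Take one, $\Delta$, that is maximal for inclusion. Let
$\alpha=\sum c_i\alpha_i\in\Phi$ be non-negative on $\Delta$, and pick $k$ with
$c_k\ne0$. Replacing $\alpha_k$ by $\alpha$ gives another basis, whose simplex
contains $\Delta$ and so equals $\Delta$. A simplex determines the unit forms
that define its facets, so $\alpha=\alpha_k$.
\end{proof}

From now on $\Delta$ is any simplex with maximally distributed vertices, and
$\sigma_i$ is any panel in the facet $\Delta\cap\{\alpha_i=0\}$. Let $C_i$ be
the chamber of $\Delta$ containing $\sigma_i$, and let $\DD_i$ be the set of all
other chambers of $\bound X$ containing $\sigma_i$.

Let $F\in\FF$. By (F5), an isomorphism $\bound F_0\to\bound F$ fixes $\Delta$.
We use it to regard the $\alpha_i$ as linear forms on $F$, after choosing an
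origin. The roots $a_i(F)=\{\alpha_i\ge0\}$ are then the only roots of
$\bound F$ containing $\Delta$. Besides $C_i$, the apartment $\bound F$ has
exactly one chamber at $\sigma_i$. We denote it by $D_i(F)\in\DD_i$ and call it
the \emph{$i$-th label} of $F$. The interior of $\sigma_j$ satisfies
$\alpha_i>0$ when $j\neq i$, so
\begin{equation}\label{eq:labels}
D_i(F)\not\subset a_i(F),\qquad\text{while}\qquad
D_j(F)\subset a_i(F)\ \text{ for } j\ne i.
\end{equation}

\begin{prop}\label{prop:labels}
\leavevmode
\begin{itemize}
\item[(1)] Given $F\in\FF$ and $D\in\DD_i$, there is $F'\in\FF$ with
$a_i(F)\subset\bound F'$, $D_i(F')=D$, and $D_j(F')=D_j(F)$ for all $j\ne i$.
\item[(2)] The map $F\mapsto(D_1(F),\dots,D_n(F))$ is a bijection from $\FF$ to
$\DD_1\times\dots\times\DD_n$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The only chamber of $a_i(F)$ at $\sigma_i$ is $C_i$, so
$D\not\subset a_i(F)$. By (F4) and (F1), there is a maximal flat $F'$ with
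$a_i(F)\cup D\subset\bound F'$. Its boundary contains $\Delta$ and $D$, and by
\eqref{eq:labels} it contains $D_j(F)$ for $j\ne i$.

(2) Applying (1) $n$ times, starting from $F_0$, gives surjectivity. Suppose
that $F$ and $F'$ have the same labels. Then $\bound F\cap\bound F'$ contains
$\Delta$ and every $D_i(F)$. A root of $\bound F$ containing $\Delta$ is one of
the $a_i(F)$, and it does not contain $D_i(F)$. So no root of $\bound F$
contains $\bound F\cap\bound F'$. By (F5) the two apartments coincide, and
$F=F'$ by (F1).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\pi_i:X\to CS(s_i)$ be the map given by Proposition~\ref{prop:proj} for the
panel $\sigma_i$. For $x,y\in X$ put
\[
m(x,y)=\max_i\, d(\pi_i(x),\pi_i(y)).
\]
This is a pseudo-metric on $X$. Since each $\pi_i$ is $1$-Lipschitz,
\begin{equation}\label{eq:lip}
m(x,y)\le d_X(x,y),\qquad m(x,y)\le d_Y(\pi(x),\pi(y))\le n\,d_X(x,y).
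\end{equation}

\medskip\noindent
\textbf{Step 1: $\pi$ on a single flat.}
Let $F\in\FF$. By Proposition~\ref{prop:proj}(1), the restriction of $\pi_i$ to
$F$ is $\alpha_i$ followed by an isometry from $\RR$ onto the line $\pi_i(F)$.
The forms $\alpha_i$ are a basis, so
\begin{equation}\label{eq:flat}
\pi(F)=\pi_1(F)\times\dots\times\pi_n(F),\qquad
d_X(x,y)\le L\,m(x,y)\quad(x,y\in F).
\end{equation}
Here $L$ is the largest norm of a vector $v\in\RR^n$ with $|\alpha_i(v)|\le1$
for all $i$. It does not depend on $F$. As $\Phi$ is finite, we may enlarge $L$
so that it depends only on the Weyl group.

\medskip\noindent
\textbf{Step 2: $\pi(X_\Delta)=Y$.}
Let $(t_1,\dots,t_n)\in Y$. For each $i$, (F1) gives a maximal flat $F_i$ that
passes through a point of $\pi_i^{-1}(t_i)$ and has $C_i$ at infinity. Let
$D_i\in\DD_i$ be the other chamber of $\bound F_i$ at $\sigma_i$. By
Proposition~\ref{prop:labels}(2), some $F\in\FF$ has labels $D_1,\dots,D_n$. By
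Proposition~\ref{prop:proj}(2), $t_i\in\pi_i(F_i)=\pi_i(F)$ for all $i$. So
$(t_1,\dots,t_n)\in\pi(F)$ by \eqref{eq:flat}.

\medskip\noindent
\textbf{Step 3: the distance estimate.}
Put $L_0=L$ and $L_k=2L_{k-1}+1$. We show by induction on $k$ that if the labels
of $F,F'\in\FF$ differ in exactly $k$ places, then
\begin{equation}\label{eq:ind}
d_X(x,y)\le L_k\,m(x,y)\qquad(x\in F,\ y\in F').
\end{equation}
If $k=0$, then $F=F'$ by Proposition~\ref{prop:labels}(2), and
\eqref{eq:flat} applies.

Let $k\ge1$, and choose $i$ with $D_i(F)\ne D_i(F')$. Apply
Proposition~\ref{prop:labels}(1) to $F$ and $D_i(F')$, and call the resulting
flat $F''$. Its labels differ from those of $F'$ in $k-1$ places. Both
$\bound F$ and $\bound F''$ contain the boundary wall $s$ of $a_i(F)$, and
$\sigma_i\subset s$. So in $P(s)=\RR^{n-1}\times CS(s)$ we can write
\[
F=\RR^{n-1}\times\ell,\qquad F''=\RR^{n-1}\times\ell'',\qquad x=(u,t).
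\]
Since $F''$ and $F'$ have the same $i$-th label, $\pi_i(F'')=\pi_i(F')$ by
Proposition~\ref{prop:proj}(2), and this line contains $\pi_i(y)$. By
Proposition~\ref{prop:proj}(1), $\pi_i$ does not depend on the
$\RR^{n-1}$-coordinate of $P(s)$. Hence there is $t''\in\ell''$ such that the
point $x''=(u,t'')\in F''$ satisfies $\pi_i(x'')=\pi_i(y)$, and
\[
d_X(x,x'')=d(t,t'')=d(\pi_i(x),\pi_i(y))\le m(x,y).
\]
This move may change the other coordinates, but by \eqref{eq:lip} we still have
\[
m(x'',y)\le d_X(x'',x)+m(x,y)\le 2\,m(x,y).
\]
The induction hypothesis for $F''$ and $F'$ now gives
\[
d_X(x,y)\le d_X(x,x'')+L_{k-1}\,m(x'',y)\le(1+2L_{k-1})\,m(x,y),
\]
which is \eqref{eq:ind}.

Set $\lambda=L_n=2^n(L+1)-1$. Then \eqref{eq:lip} and \eqref{eq:ind} give the
two inequalities of Theorem~\ref{general}(1). In particular $\pi$ is injective
on $X_\Delta$, and by Step~2 it maps $X_\Delta$ onto $Y$. Its inverse $\iota$ is
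$\lambda$-Lipschitz, so $\iota\circ\pi$ is an $n\lambda$-Lipschitz retraction of
$X$ onto $X_\Delta$.

\medskip\noindent
\textbf{Step 4: path metrics.}
Let $x,y\in X_\Delta$. The space $Y$ is geodesic, and $\iota$ sends a geodesic
from $\pi(x)$ to $\pi(y)$ to a path in $X_\Delta$ from $x$ to $y$ of length at
most
\[
\lambda\,d_Y(\pi(x),\pi(y))\le n\lambda\,d_X(x,y).
\]
Finally, let $X$ be a symmetric space. The retract $X_\Delta$ is closed and $X$
is proper. So each point of the $\delta$-neighborhood of $X_\Delta$ is joined to
a nearest point of $X_\Delta$ by a segment of length at most $\delta$ inside
that neighborhood. The path metric of the neighborhood therefore lies between
$d_X$ and $n\lambda(d_X+2\delta)+2\delta$. Theorem~\ref{general} is proved.
\qed

\begin{rem}
As in \cite{BN}, the constants in Theorem~\ref{main} do not depend on $F_0$, and
the image can be made to contain $F_0$. By \eqref{eq:flat}, it is enough to
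choose the copy of $T_3$ or $\HH$ in $CS(s_i)$ so that it contains the line
$\pi_i(F_0)$.
\end{rem}

\end{document}
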